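# Deleting binary digits: a short proof of the Hagelstein–Oniani–Stokolos theorem on rare bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagelstein, Oniani and Stokolos proved that the weak type $L(1+\log^+L)^{n-1}$ estimate is sharp for every translation invariant basis of boxes whose spectrum is dense in a product of infinite sets. We give a short proof by a change of variables. Deleting all but $k$ well-chosen binary digits of each coordinate turns such a basis into the full basis of dyadic boxes in a finite grid. The theorem then follows from the standard example of a point mass. The argument gives an explicit constant and works under a weaker hypothesis.

## 1. Introduction

### The theorem

A *box* is a product of $n$ bounded intervals of positive length, and $\log$ means $\log_2$. Let $\mathcal B$ be a nonempty translation invariant family of boxes in $\mathbb R^n$. Its maximal operator and its *spectrum* are
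$$
M_{\mathcal B}f(x)=\sup_{x\in R\in\mathcal B}\frac1{|R|}\int_R|f|,
$$
$$
W=\big\{(\lceil\log|R_1|\rceil,\dots,\lceil\log|R_n|\rceil):R_1\times\dots\times R_n\in\mathcal B\big\}.
$$
Let $\pi_j$ be the projection onto the first $j$ coordinates. The *fibres of $W$ at level $j$* are the sets
$$
W(t)=\{s\in\mathbb Z:(t,s)\in\pi_j(W)\},\qquad t\in\pi_{j-1}(W).
$$
For $j=1$, the tuple $t$ is empty and the only fibre is $\pi_1(W)$.

A set $A\subset\mathbb Z$ is a *net* for $S\subset\mathbb Z$ if $\sup_{s\in S}\operatorname{dist}(s,A)<\infty$. The spectrum is *dense* in $S_1\times\dots\times S_n$ if, for each $j$, every fibre at level $j$ is a net for $S_j$.

**Theorem 1** (Hagelstein–Oniani–Stokolos [HOS, Theorem 1]). *Suppose that $W$ is dense in a product of infinite sets $S_1,\dots,S_n\subset\mathbb Z$. Then for every $\alpha\in(0,1)$ there is a bounded set $E$ of positive measure such that*
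$$
|\{M_{\mathcal B}\chi_E>\alpha\}|\ \ge\ \frac{c_n}{\alpha}\Big(1+\log\frac1\alpha\Big)^{n-1}|E|. \tag{1}
$$
*Moreover, the estimate*
$$
|\{M_{\mathcal B}f>\alpha\}|\le C\int_{\mathbb R^n}\phi\Big(\frac{|f|}{\alpha}\Big)\qquad\text{for all measurable $f$ and all }\alpha>0 \tag{2}
$$
*holds for $\phi(u)=u(1+\log^+u)^{n-1}$ with $C=C_n$. This is sharp: if $\phi\ge0$, $\phi(0)=0$ and $\phi(u)=o\big(u(1+\log u)^{n-1}\big)$ as $u\to\infty$, then (2) fails for every $C$.*

We obtain (1) with $c_n=2^{-2n-1}(n+2)^{1-n}$.

The upper estimate in Theorem 1 is classical. Fava [F] and de Guzmán [dG] proved (2), with $\phi(u)=u(1+\log^+u)^{n-1}$, for the family of all boxes, so it holds for every subfamily. We quote this, as [HOS] does. The content of the theorem is (1) and the sharpness, and for these we quote nothing.

### Previous work

Stokolos determined the possible sharp estimates in the plane [S1]. He also treated the spectra $W=S_1\times\dots\times S_n$, using a recursive construction that he called dyadic crystallization [S2]. Further families were treated by D'Aniello and Moonens [DM], by Dmitrishin, Hagelstein and Stokolos [DHS], and by Hagelstein and Stokolos [HS1, HS2]. Later work includes Gauvan's sharpness theorem for certain families of boxes of volume one [G] and Martikainen's proof of Zygmund's conjecture [M].

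The simplest proof of Theorem 1 that I know of is the original one. It has four parts:

1. a selection of scales;
2. the construction of Stokolos's crystals, with their "saturation" properties;
3. a tiling and counting argument for products of crystals;
4. a distributional inequality, quoted from other work, that compares $\mathcal B$ with its dyadic skeleton.

### What is new

We reduce the theorem to the case of all dyadic boxes by one pointwise inequality.

Fix an integer $k\ge0$ and let $G=\{0,1,\dots,2^k-1\}^n$. For $u\in G$ and $m\in\{0,\dots,k\}^n$, let $P_m(u)$ be the discrete dyadic box with sides $2^{m_1},\dots,2^{m_n}$ that contains $u$. Thus $v\in P_m(u)$ means that each $v_j$ agrees with $u_j$ except possibly in its lowest $m_j$ binary digits. The dyadic strong maximal operator on $G$ is
$$
M_kg(u)=\max_{m\in\{0,\dots,k\}^n}\ \frac1{2^{m_1+\dots+m_n}}\sum_{v\in P_m(u)}|g(v)|.
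$$

An infinite set of integers is unbounded above or below, and any net for it is unbounded in the same direction. So the hypothesis of Theorem 1 implies the following condition, which is all that we use.

> **(U)** For each $j$, the fibres of $W$ at level $j$ are all unbounded above, or are all unbounded below.

**Theorem 2.** *Assume (U). For every $k\ge0$ there are a cube $X\subset\mathbb R^n$ and a measurable map $T:X\to G$ such that the sets $T^{-1}(u)$, $u\in G$, all have the same measure, and*
$$
M_{\mathcal B}(g\circ T)(x)\ \ge\ 2^{-n}\,(M_kg)(Tx) \tag{3}
$$
*for every $g:G\to\mathbb R$ and every $x\in X$. Here $g\circ T$ is extended by zero outside $X$.*

Sections 2 and 3 contain the whole proof of Theorems 1 and 2.

## 2. Proof of Theorem 2

**Step 1: choose the digits to keep.** We find $k$-element sets $D_1,\dots,D_n\subset\mathbb Z$ such that, with $r_j(s)=\#\{d\in D_j:d<s\}$, the following holds for each $j$:
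$$
\big\{(r_1(w_1),\dots,r_j(w_j)):w\in\pi_j(W)\big\}=\{0,\dots,k\}^j. \tag{4}
$$

For $j=0$ there is nothing to prove. Suppose that (4) holds for $j-1$. For each value in $\{0,\dots,k\}^{j-1}$, fix one $t\in\pi_{j-1}(W)$ that attains it. The corresponding fibres $W(t)$ are finite in number and unbounded in a common direction. Moving in that direction, mark off $k+1$ successive finite intervals of integers, each long enough to meet all these fibres. Label them $I_0,\dots,I_k$ from left to right, and put
$$
D_j=\{\max I_0,\dots,\max I_{k-1}\}.
$$
Then $r_j=i$ on $I_i$. Hence $r_j$ takes all the values $0,\dots,k$ on each chosen fibre, which proves (4) for $j$.

Using (4) with $j=n$, fix for each $m\in\{0,\dots,k\}^n$ a point $w^m\in W$ with $r_j(w^m_j)=m_j$ for all $j$. Let $L$ be an integer larger than all the $w^m_j$ and all elements of the $D_j$. Put $X=[0,2^L)^n$.

**Step 2: delete the other digits.** Index the binary digits of $y\ge0$ by
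$$
y=\sum_{d\in\mathbb Z}\varepsilon_d(y)\,2^{d-1},\qquad \varepsilon_d(y)=\lfloor2^{1-d}y\rfloor\bmod2 .
$$
If $y$ is uniformly distributed on a dyadic interval $[a2^{s-1},(a+1)2^{s-1})\subset[0,\infty)$, then its digits with $d\ge s$ are constant, and its digits with $d<s$ are independent fair bits.

Let $(Tx)_j$ be the integer obtained from $x_j$ by deleting all digits whose places are not in $D_j$:
$$
(Tx)_j=\sum_{d\in D_j}\varepsilon_d(x_j)\,2^{r_j(d)}.
$$
On $X$, the $nk$ retained digits are independent fair bits. So all the sets $T^{-1}(u)$ have the same measure.

Now fix $x\in X$ and $m\in\{0,\dots,k\}^n$, and write $w=w^m$. Let $Q\subset X$ be the dyadic box with sides $2^{w_1-1},\dots,2^{w_n-1}$ that contains $x$. Exactly $m_j$ elements of $D_j$ are less than $w_j$. So on $Q$, the lowest $m_j$ retained digits of the $j$th coordinate are independent fair bits, and the other retained digits agree with those of $x_j$. In other words, *$T$ carries the uniform distribution on $Q$ to the uniform distribution on $P_m(Tx)$.*

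Since $w\in W$, some box in $\mathcal B$ has its $j$th side length in $(2^{w_j-1},2^{w_j}]$ for every $j$. A translate $R\in\mathcal B$ of this box contains $Q$, and $|R|\le2^n|Q|$. Therefore
$$
M_{\mathcal B}(g\circ T)(x)\ \ge\ \frac{2^{-n}}{|Q|}\int_Q|g\circ T|\ =\ \frac{2^{-n}}{2^{m_1+\dots+m_n}}\sum_{v\in P_m(Tx)}|g(v)|.
$$
Taking the maximum over $m$ gives (3). $\qquad\blacksquare$

## 3. Proof of Theorem 1

Apply Theorem 2 to the point mass $g=\chi_{\{0\}}$. Then $g\circ T=\chi_E$, where $E=T^{-1}(0)$ is bounded and has positive measure.

For $u\in G$, let $m_j$ be the binary length of $u_j$, that is, the least integer $m_j\ge0$ with $u_j<2^{m_j}$. Then $0\in P_m(u)$, so $M_kg(u)\ge2^{-(m_1+\dots+m_n)}$.

There are $\binom{k+n-1}{n-1}$ vectors $m\in\{0,\dots,k\}^n$ with $m_1+\dots+m_n=k$. Each is the vector of binary lengths of at least $\prod_j2^{m_j-1}=2^{k-n}$ points $u\in G$. Every set $T^{-1}(u)$ has measure $|E|$, so (3) gives
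$$
\big|\{M_{\mathcal B}\chi_E\ge2^{-n-k}\}\big|\ \ge\ \binom{k+n-1}{n-1}\,2^{k-n}\,|E|. \tag{5}
$$

If $\alpha<2^{-n}$, choose $k\ge0$ with $2^{-n-k-1}\le\alpha<2^{-n-k}$. Then $2^{k-n}\ge2^{-2n-1}/\alpha$, and
$$
\binom{k+n-1}{n-1}=\prod_{i=1}^{n-1}\Big(1+\frac ki\Big)\ge\Big(\frac{k+n+2}{n+2}\Big)^{n-1}\ge\Big(\frac{1+\log(1/\alpha)}{n+2}\Big)^{n-1}.
$$
So (5) gives (1) with $c_n=2^{-2n-1}(n+2)^{1-n}$.

If $2^{-n}\le\alpha<1$, take instead any box $E\in\mathcal B$. Then $M_{\mathcal B}\chi_E=1$ on $E$, while the right side of (1) is at most $c_n2^n(n+1)^{n-1}|E|\le|E|$. This proves (1) for all $\alpha\in(0,1)$.

Finally, suppose that (2) holds for some $\phi\ge0$ with $\phi(0)=0$. For $u>1$, apply it with $\alpha=1/u$ and $f=\chi_E$, where $E$ is the set in (1). We get
$$
C\phi(u)\ge c_n\,u(1+\log u)^{n-1},
$$
which proves the sharpness. $\qquad\blacksquare$

## 4. Comparison with the original proof

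The numbering in the middle column is that of the arXiv version of [HOS].

| Task | In [HOS] | Here |
|---|---|---|
| Choose the scales | Lemma 1: net constants and separated subsequences of the $S_j$ | A greedy choice that uses only unboundedness |
| Build the test set | The saturation relation, a recursion, and three properties of the resulting sets (Lemma 2) | The preimage of a point |
| Find its level set | Tiling and disjointifying products of crystals (Lemma 3) | Counting integers by binary length |
| Allow arbitrary side lengths | Rounding up to the dyadic skeleton, then the quoted inequality (6) | Rounding down, so that $Q\subset R$ |

Several ingredients come from earlier work.

- Step 1 is a pared-down form of Lemma 1 of [HOS], and that paper also sums over the vectors with $m_1+\dots+m_n=k$.
- The set $T^{-1}(0)$ is, up to a null set, a product of the crystals of Stokolos [S2]. The point of Theorem 2 is that its geometry never has to be examined.
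- Independence of binary digits, in the form of Rademacher functions, has been used to analyse particular test sets. See [DM], where the technique is traced to Stokolos and to Moonens and Rosenblatt.
- In a different problem, Karagulyan [K] used a measure preserving map to relate maximal Riemann sums to maximal functions over rectangles.

The contribution of this note is inequality (3), valid for every $g$, and the resulting proof of Theorem 1.

## 5. Complements

Nothing in this section is needed for Theorem 1.

**Infinite fibres suffice.** *The conclusions of Theorems 1 and 2 hold, with the same constants, whenever the spectrum contains a nonempty set $V$ all of whose fibres are infinite.*

*Proof.* Section 2 works unchanged with $W$ replaced by any nonempty subset that satisfies (U). We show by induction on $n$ that $V$ has such a subset. For $n=1$, take $V$ itself.

Let $n>1$. For each $s\in\pi_1(V)$, the section $\{v:(s,v)\in V\}$ has only infinite fibres. It therefore contains a nonempty set $V_s$ that satisfies (U), with one of $2^{n-1}$ possible lists of directions. Some list occurs for all $s$ in an infinite set $A\subset\pi_1(V)$. Then $\bigcup_{s\in A}\{s\}\times V_s$ satisfies (U). $\blacksquare$

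For $n\ge2$, this hypothesis is strictly weaker than density. Let $A_0,A_1,\dots$ be pairwise disjoint infinite subsets of $\{1,2,4,8,\dots\}$, and take
$$
W=\bigcup_{t\ge0}\{t\}\times A_t\times\mathbb Z^{n-2}.
$$
All fibres of $W$ are infinite. But $A_0$ and $A_1$ are not nets for a common infinite set, because only finitely many pairs of distinct elements of $\{1,2,4,8,\dots\}$ lie within any given distance of each other.

**Partial grids.** Let $D_1,\dots,D_n\subset\mathbb Z$ be any $k$-element sets, and do not assume (U). Let $\Omega$ be a set of vectors $m$ with $m_1+\dots+m_n=k$, each of the form $(r_1(w_1),\dots,r_n(w_n))$ for some $w\in W$. Step 2 treats each $m$ separately, so the count in Section 3 gives
$$
|\{M_{\mathcal B}\chi_E\ge2^{-n-k}\}|\ge\#\Omega\cdot2^{k-n}|E|.
$$
Hence the $L(1+\log^+L)^{n-1}$ estimate is sharp whenever, for a fixed $c>0$, one can arrange $\#\Omega\ge ck^{n-1}$ for infinitely many $k$. This recovers the sharpness assertion of [HOS, Theorem 2] on $\Omega$-complete bases: in the notation of that paper, take $D_j=\{s_{j,0},\dots,s_{j,k-1}\}$.
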